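\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ug}{U_q\,\widehat{\mathfrak{gl}}_{m|n}}
\newcommand{\Us}{U_q\,\widehat{\mathfrak{sl}}_{m|n}}
\newcommand{\tU}{\widetilde{U}}
\DeclareMathOperator\eva{ev}
\allowdisplaybreaks

\begin{document}

\title[Evaluation homomorphism for quantum toroidal $\gl_{m|n}$]
{The evaluation homomorphism for quantum toroidal $\gl_{m|n}$
from the $E$-$F$ relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
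We give a simpler, self-contained proof of the theorem of Bezerra and Mukhin on
the evaluation map from the quantum toroidal algebra $\E_{m|n}(q_1,q_2,q_3)$,
$m\neq n$, to the completed quantum affine $\gl_{m|n}$ at level $c$, where
$c^2=q_3^{m-n}$.

Only the Cartan and $E$-$F$ relations are computed in the completed algebra. The
quadratic and Serre relations then follow together from one vanishing lemma.
\end{abstract}

\maketitle

\section{Introduction}
Jimbo's evaluation map \cite{J} has an analog for the quantum toroidal algebras
of \cite{GKV}, with values in a completed quantum affine algebra. It was
discovered by Miki, \cite{M}. Feigin, Jimbo and Mukhin, \cite{FJM1}, gave a proof
based on the fused currents of \cite{FJMM}. Bezerra and Mukhin defined the
superalgebras $\E_{m|n}$ and extended the map to them, \cite[Theorem 4.1]{BM1}.
They later expressed it, for any parity, through a braid group action,
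\cite[Appendix A]{BM2}.

The map sends $E_0(z)$ and $F_0(z)$ to fused currents multiplied by Cartan
exponentials. The proofs in \cite{FJM1} and \cite{BM1} go through the defining
relations one by one. In \cite{BM1} this uses twelve contraction formulas and
nine families of relations for fused currents, all stated without proof. In the
even case, the basic relations for fused currents come from the study of
correlation functions and wheel conditions in \cite{FJMM}. Finally, Serre
relations of degrees three, four and five have to be checked in the completed
algebra. One cubic case is written out in \cite{BM1}.

\medskip

In this paper, we show that most of this work can be avoided. The point is that
the closed algebra generated by the images of the currents $E_i(z)$ {\it alone}
contains vertex operators in the Cartan currents, see Lemma \ref{vertex}. Hence
an expression in the currents $F_i(z)$ which supercommutes with all $E_i(z)$ is
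zero, see Lemma \ref{vanish}. It follows that any identity obtained by formally
reordering the $F_i(z)$, with poles ignored, is true, see Proposition
\ref{formal}. The quadratic and Serre relations are of this kind. For the former
this is a tautology, and for the latter it is an identity between polynomials.

What is left are the Cartan and $E$-$F$ relations. They need three lemmas on
fused currents, which we derive from the defining relations. We never exchange
two Cartan exponentials or two fused currents of the same sign. We use no wheel
conditions, braid group action, PBW theorem, or shuffle realization. All
$m,n\geq1$ with $m\neq n$ are covered, including $mn=2$.

\medskip

Several ingredients are borrowed. The formulas for the map are those of
\cite{BM1}, which follow \cite{M}, \cite{FJM1}. The currents $\phi_a^\pm(z)$ are
a version of the diagonal currents of \cite{DF}, cf.\ \cite{BM2}. Fusion around
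the whole affine diagram is studied in \cite{FJMM}, and a vertex operator of the
type we use appears in \cite{FJM1} as the rank one evaluation map. Proving a
relation by commuting it with the opposite generators is classical, see
\cite[\S\S1.5, 3.3]{K}. Formal reordering is the map to the Feigin--Odesskii
shuffle algebra, where the Serre relations are known to hold, see \cite{FJM2},
\cite{NT}; we include a direct check. Our contribution is Lemma \ref{vanish} and
the resulting reduction, together with the direct proofs in Section \ref{secfus}.

Three points in the statement of \cite{BM1} need care. For odd $n$, the image of
$F_0(z)$ requires an extra minus sign. The completion has to be taken inside each
degree. Surjectivity has to be read as density, in the form given in Theorem
\ref{main}. These points are explained in Appendix \ref{appB}.

\medskip

Here is the plan of the text. Section \ref{secdef} fixes the algebras and the
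notation. Section \ref{secfus} treats the fused currents. Section \ref{secev}
contains the theorem and its proof. The polynomial identities are in Appendix
\ref{appA}, and the comparison with \cite{BM1} is in Appendix \ref{appB}.

\section{Quantum toroidal \texorpdfstring{$\gl_{m|n}$}{gl(m|n)}}\label{secdef}
Throughout, $m,n\geq 1$, $m\neq n$, and $N=m+n$.

\subsection{Definition of \texorpdfstring{$\E_{m|n}$}{E(m|n)}}
Let $q_1=dq^{-1}$, $q_2=q^2$, $q_3=d^{-1}q^{-1}$, where $q,d\in\C^\times$ are
such that $q_1^{n_1}q_2^{n_2}q_3^{n_3}=1$ with integer exponents only if
$n_1=n_2=n_3$.

Let $\hat I=\Z/N\Z$ and $I=\{1,\dots,N-1\}$. Put $s_1=\dots=s_m=1$ and
$s_{m+1}=\dots=s_N=-1$, and extend periodically. On the lattice with basis
$\varepsilon_a$, $a\in\hat I$, take the form
$(\varepsilon_a,\varepsilon_b)=s_a\delta_{a,b}$. Set
\[
\alpha_i=\varepsilon_i-\varepsilon_{i+1},\qquad A_{i,j}=(\alpha_i,\alpha_j),\qquad
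M_{i,i-1}=-M_{i-1,i}=s_i,
\]
and $M_{i,j}=0$ for $j\neq i\pm1$. The parity $|i|$ is $1$ for $i=0,m$, and $0$
for the other nodes. We write $[X,Y]_p=XY-(-1)^{|X||Y|}pYX$, $[X,Y]=[X,Y]_1$,
$\delta(z)=\sum_{k\in\Z}z^k$, and
\[
[k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad
\theta_{i,j}(r)=\frac{[rA_{i,j}]}{r}\,d^{-rM_{i,j}}.
\]

The superalgebra $\E_{m|n}$ of \cite{BM1} has generators $E_{i,k},F_{i,k}$ of
parity $|i|$ and even generators $H_{i,r},K_i^{\pm1},C^{\pm1}$, where
$i\in\hat I$, $k\in\Z$, $r\in\Z\setminus\{0\}$. In terms of the currents
\[
E_i(z)=\sum_kE_{i,k}z^{-k},\quad F_i(z)=\sum_kF_{i,k}z^{-k},\quad
K_i^\pm(z)=K_i^{\pm1}\exp\Bigl(\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}\Bigr),
\]
it has the following four groups of relations.

\medskip
\noindent{\bf Cartan relations.}
The element $C$ is central, the $K_i$ commute with all $K_j$, $H_{j,r}$, and
\begin{align}
&K_iE_j(z)K_i^{-1}=q^{A_{i,j}}E_j(z),\qquad
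 K_iF_j(z)K_i^{-1}=q^{-A_{i,j}}F_j(z),\notag\\
&[H_{i,r},E_j(z)]=\theta_{i,j}(r)\,C^{-(r+|r|)/2}z^rE_j(z),\label{HE}\\
&[H_{i,r},F_j(z)]=-\theta_{i,j}(r)\,C^{-(r-|r|)/2}z^rF_j(z),\label{HF}\\
&[H_{i,r},H_{j,s}]=\delta_{r+s,0}\,\theta_{i,j}(r)\,\eta_r,\qquad
 \eta_r=\frac{C^r-C^{-r}}{q-q^{-1}}.\label{HH}
\end{align}

\noindent{\bf $E$-$F$ relations.}
\begin{equation}\label{EF}
[E_i(z),F_j(w)]=\frac{\delta_{i,j}}{q-q^{-1}}
\bigl(\delta(Cw/z)K_i^+(w)-\delta(Cz/w)K_i^-(z)\bigr).
\end{equation}

\noindent{\bf $E$-$E$ and $F$-$F$ relations.}
If $A_{i,j}=0$, then $[F_i(z),F_j(w)]=0$. Otherwise,
\begin{equation}\label{FF}
(d^{M_{i,j}}z-q^{-A_{i,j}}w)F_i(z)F_j(w)
=(-1)^{|i||j|}(d^{M_{i,j}}q^{-A_{i,j}}z-w)F_j(w)F_i(z).
\end{equation}
The $E_i(z)$ satisfy the same relations with $-A_{i,j}$ replaced by $A_{i,j}$.

\medskip
\noindent{\bf Serre relations.}
Let $\Sym$ denote the sum over permutations. Then
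\begin{align}
&\Sym_{z_1,z_2}[F_i(z_1),[F_i(z_2),F_{i\pm1}(y)]_q]_{q^{-1}}=0
 &&(|i|=0),\label{S3}\\
&\Sym_{z_1,z_2}[F_i(z_1),[F_{i+1}(w),[F_i(z_2),F_{i-1}(y)]_q]_{q^{-1}}]=0
 &&(|i|=1,\ mn\neq2).\label{S4}
\end{align}
If $mn=2$ and $l$ is the even node, then
\begin{equation}\label{S5}
\begin{split}
&\Sym_{z_1,z_2}\Sym_{w_1,w_2}
 [F_0(z_1),[F_m(w_1),[F_0(z_2),[F_m(w_2),F_l(y)]_q]]]_{q^{-1}}\\
&\quad=\Sym_{z_1,z_2}\Sym_{w_1,w_2}
 [F_m(w_1),[F_0(z_1),[F_m(w_2),[F_0(z_2),F_l(y)]_q]]]_{q^{-1}}.
\end{split}
\end{equation}
The $E_i(z)$ satisfy the same Serre relations.

\subsection{The quantum affine algebra and its completion}\label{seccomp}
Fix $c\in\C^\times$ with $c^2=q_3^{m-n}$. It is not a root of unity.

Let $U$ be the superalgebra generated by $E_{i,k},F_{i,k}$ $(i\in I)$, $H_{i,r}$
$(i\in\hat I)$, and the group of elements $q^\lambda$,
$\lambda\in\bigoplus_a\Z\varepsilon_a$. We impose those of the above relations
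which do not contain $E_0,F_0$, with $C=c$ and $K_i=q^{\alpha_i}$. In addition,
$q^\lambda$ commutes with $H_{i,r}$, and conjugation by $q^\lambda$ multiplies
$E_j(z)$ by $q^{(\lambda,\alpha_j)}$ and $F_j(z)$ by $q^{-(\lambda,\alpha_j)}$.
Restricting $\lambda$ to the root lattice, one gets $\Ug$ at level $c$, see
Appendix \ref{appB}.

Let $U=\bigoplus_kU_k$ be the homogeneous grading, in which
$E_{i,k},F_{i,k},H_{i,k}$ have degree $k$. Set
\[
J_p=\sum_{l>p}UU_l,\qquad \tU=\bigoplus_k\varprojlim_p\,U_k/(U_k\cap J_p).
\]
A $U$-module is {\it admissible} if each of its vectors is killed by some $J_p$.
The algebra $\tU$ acts on such modules. Since the modules $U/J_p$ are admissible,
identities in $\tU$ can be tested on admissible modules.

Call a series {\it bounded in $z$} if, on each vector of an admissible module,
its exponents of $z$ are bounded below. For instance, a product of currents is
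bounded in the variable of the rightmost one. Call a series {\it regular} if it
is bounded in each variable. All our series are homogeneous. Therefore, in a
regular series the variables can be made equal or proportional, and the new
coefficients are convergent sums of the old ones. When other variables are
present, this is done coefficientwise in them.

We use the following standard fact. Let $T_1$ be bounded in $w$, let $T_2$ be
bounded in $z$, and let $t\in\C^\times$. Then
\begin{equation}\label{res}
(1-tw/z)T_1=(1-tw/z)T_2=P\ \Longrightarrow\
P\text{ is regular and }T_1-T_2=\delta(tw/z)P.
\end{equation}
Indeed, $T_1=P\sum_{k\geq0}(tw/z)^k$ and $T_2=-P\sum_{k<0}(tw/z)^k$.

\subsection{An anti-isomorphism}
Reverse all products, with no signs, and substitute
\[
\omega:\quad E_i(z)\mapsto F_i(z^{-1}),\quad F_i(z)\mapsto E_i(z^{-1}),\quad
H_{i,r}\mapsto H_{i,-r},\quad q^\lambda\mapsto q^{-\lambda}.
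\]
This turns each defining relation for the parameters $(q,d,c)$ into a defining
relation for $(q^{-1},d^{-1},c^{-1})$, and $K_i^\pm(z)$ into $K_i^\mp(z^{-1})$.
For the Serre relations, use
$\omega([X,Y]_p)=-(-1)^{|X||Y|}p\,[\omega X,\omega Y]_{p^{-1}}$. Thus $\omega$ is
an anti-isomorphism between the two algebras $U$. It maps $U_{k-l}U_l$ to
$U_{-l}U_{l-k}$, so it extends to the completions. Our assumptions on the
parameters are stable under inversion. Hence we may apply $\omega$ to any
identity which we have proved.

\subsection{Cartan currents}
Define $\nu_i$, $i\in\Z$, by $\nu_0=0$ and $\nu_i-\nu_{i-1}=s_i$. Then
$q_3^{\nu_{i+N}}=c^2q_3^{\nu_i}$. For $i,a\in\Z$, put
\begin{gather*}
e_i(z)=E_i(q_3^{\nu_i}z),\qquad f_i(z)=F_i(q_3^{\nu_i}z),\qquad
\psi_i^\pm(z)=K_i^\pm(q_3^{\nu_i}z),\\
Q_{a,r}=\frac1{1-c^{-2r}}\sum_{i=a}^{a+N-1}q_3^{-r\nu_i}H_{i,r},\qquad
\phi_a^\pm(z)=q^{\pm\varepsilon_a}
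\exp\Bigl(\pm(q-q^{-1})\sum_{r>0}Q_{a,\pm r}z^{\mp r}\Bigr).
\end{gather*}
By construction,
\begin{equation}\label{psi}
\psi_i^\pm(z)=\phi_i^\pm(z)\phi_{i+1}^\pm(z)^{-1},\qquad
\phi_{a+N}^\pm(z)=\phi_a^\pm(c^2z),
\end{equation}
and $\omega$ sends $\phi_a^\pm(z)$ to $\phi_a^\mp(z^{-1})$. Let
\[
v_a=q^{s_a},\qquad g_a(z,w)=\frac{v_az-v_a^{-1}w}{z-w}.
\]

\begin{lem}\label{cartan}
The currents $\phi_a^\pm$ commute with $e_j,f_j$ unless $j\equiv a,a-1$ modulo
$N$. Moreover,
\begin{align*}
&\phi f_a(w)\phi^{-1}=\frac{f_a(w)}{g_a(z,w)},&&
 \phi f_{a-1}(w)\phi^{-1}=\frac{f_{a-1}(w)}{g_a(w,z)}
 &&\bigl(\phi=\phi_a^+(z),\,\phi_a^-(z/c)\bigr),\\
&\phi^{-1}e_a(w)\phi=\frac{e_a(w)}{g_a(z,w)},&&
 \phi^{-1}e_{a-1}(w)\phi=\frac{e_{a-1}(w)}{g_a(w,z)}
 &&\bigl(\phi=\phi_a^+(z/c),\,\phi_a^-(z)\bigr),
\end{align*}
with expansion in $w/z$ for $\phi^+$ and in $z/w$ for $\phi^-$. This includes the
node $0$ if $E_0(z),F_0(z)$ are any series over $\tU$ of weights $\pm\alpha_0$
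satisfying \eqref{HE}, \eqref{HF}.
\end{lem}
\begin{proof}
For $i=j-1,j,j+1$, the number $r(q-q^{-1})q_3^{r(\nu_j-\nu_i)}\theta_{i,j}(r)$
equals, respectively,
\[
v_j^{-2r}-1,\qquad v_{j+1}^{2r}-v_j^{-2r},\qquad 1-v_{j+1}^{2r}.
\]
These add up to zero. The number is multiplied by $c^{-2r}$ under $i\mapsto i+N$,
and it vanishes for the other residues of $i$. So, for $a-1\leq j\leq a+N-2$,
\begin{equation}\label{Qf}
[Q_{a,r},f_j(w)]=-\frac{1-v_a^{-2r}}{r(q-q^{-1})}
(\delta_{j,a}-v_a^{2r}\delta_{j,a-1})\,c^{-(r-|r|)/2}w^rf_j(w).
\end{equation}
For $e_j(w)$, the sign is opposite and the power of $c$ is $c^{-(r+|r|)/2}$. It
remains to exponentiate.
\end{proof}

\section{Fused currents}\label{secfus}
In this section all nodes lie in $I$, so $m$ is the only odd one. The quadratic
relations for adjacent nodes become
\begin{equation}\label{ff}
\begin{split}
(z-w)f_{i-1}(z)f_i(w)&=(v_iz-v_i^{-1}w)f_i(w)f_{i-1}(z),\\
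(z-w)e_i(w)e_{i-1}(z)&=(v_iz-v_i^{-1}w)e_{i-1}(z)e_i(w).
\end{split}
\end{equation}
For $1\leq a<b\leq N$, define
\begin{align*}
X_{a,b}(z)&=\prod_{i=a}^{b-2}\Bigl(1-\frac{z_{i+1}}{z_i}\Bigr)\,
 f_a(z_a)\cdots f_{b-1}(z_{b-1})\Big|_{z_a=\dots=z_{b-1}=z},\\
X^*_{a,b}(z)&=\prod_{i=a}^{b-2}\Bigl(1-\frac{z_i}{z_{i+1}}\Bigr)\,
 e_{b-1}(z_{b-1})\cdots e_a(z_a)\Big|_{z_a=\dots=z_{b-1}=z}.
\end{align*}
By \eqref{ff}, any current in these products can be moved to the right end. So
the products are regular, and the variables can be identified in any order. Put
also $X_{a,a}(z)=(v_a-v_a^{-1})^{-1}$ and
\begin{gather*}
Y_{a,b}(z)=\phi_b^-(z/c)\,X_{a,b}(z)\,\phi_a^+(z)^{-1}\qquad(1\leq a\leq b\leq N),\\
Y(z)=Y_{1,N}(z),\qquad Y^*(z)=\phi_1^-(z)^{-1}X^*_{1,N}(z)\,\phi_N^+(z/c).
\end{gather*}
The map $\omega$ exchanges $X_{a,b}(z)$ with $X^*_{a,b}(z^{-1})$ for $a<b$, and
$Y(z)$ with $Y^*(z^{-1})$.

\begin{lem}\label{eX}
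For $a\leq j<b$,
\begin{align*}
[e_j(w),X_{a,b}(z)]={}&\delta_{j,a}\,s_{a+1}\,\delta(cz/w)\,X_{a+1,b}(z)\psi_a^+(z)\\
&-\delta_{j,b-1}\,s_{b-1}\,\delta(cw/z)\,\psi_{b-1}^-(z/c)X_{a,b-1}(z).
\end{align*}
\end{lem}
\begin{proof}
In the product defining $X_{a,b}$, the bracket replaces $f_j(z_j)$ by
\[
\frac1{q-q^{-1}}
\bigl(\delta(cz_j/w)\psi_j^+(z_j)-\delta(cw/z_j)\psi_j^-(z_j/c)\bigr).
\]
In the first term, move $\psi_j^+$ to the right end. If $j<b-1$, this produces
$g_{j+1}(z_j,z_{j+1})$. Its product with $1-z_{j+1}/z_j$ is a Laurent polynomial
equal to $s_{j+1}(q-q^{-1})$ on the diagonal. If $j>a$, the term is regular even
without the factor $1-z_j/z_{j-1}$, so it vanishes on the diagonal.

In the second term, move $\psi_j^-$ to the left end. If $j>a$, this produces
$g_j(z_{j-1},z_j)$, and hence the constant $s_j(q-q^{-1})$. If $j<b-1$, the spare
factor $1-z_{j+1}/z_j$ kills the term.
\end{proof}

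\begin{lem}\label{XX}
For $a<b$,
\[
[X^*_{a,b}(w),X_{a,b}(z)]=\frac{s_{a+1}\cdots s_{b-1}}{q-q^{-1}}
\Bigl(\delta(cz/w)\frac{\phi_a^+(z)}{\phi_b^+(z)}
-\delta(cw/z)\frac{\phi_a^-(w)}{\phi_b^-(w)}\Bigr).
\]
\end{lem}
\begin{proof}
Denote the left side by $D_{a,b}$. We use induction on $b-a$, the case $b-a=1$
being \eqref{EF}. Let $b-a>1$. By the induction hypothesis and \eqref{res}, the
series
\[
P(w,z)=(1-cz/w)(1-cw/z)X^*_{a+1,b}(w)X_{a+1,b}(z)
\]
is regular, and $(1-cw/z)D_{a+1,b}=\delta(cz/w)P(w,z)$. Lemma \ref{eX} shows that
$1-cw'/z$ kills $[X^*_{a+1,b}(w'),X_{a,b}(z)]$, and then that
\[
(1-w/w')(1-cw'/z)\,[X^*_{a+1,b}(w')e_a(w),X_{a,b}(z)]
=s_{a+1}\delta(cz/w)P(w',z)\psi_a^+(z).
\]
Setting $w'=w$, we get
$(1-cw/z)D_{a,b}=s_{a+1}(1-cw/z)D_{a+1,b}\,\psi_a^+(z)$. Thus $1-cw/z$ kills the
difference of the two sides of the lemma. Applying $\omega$, we see that $1-cz/w$
kills it too. Since $c^2\neq1$, the difference is zero.
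\end{proof}

The next lemma is the only place where the Serre relations of $U$ are used.

\begin{lem}\label{fY}
For all $j\in I$, we have $[f_j(w),Y(z)]=0$.
\end{lem}
\begin{proof}
Let $f=F_{j,0}$. It suffices to prove $[f,Y(z)]=0$. Indeed, $[H_{j+1,r},Y(z)]$ is
a scalar multiple of $z^rY(z)$, while $[H_{j+1,r},f]$ is a nonzero multiple of
$F_{j,r}$.

Let $f'$ and $f''$ be the constant terms in $w$ of $g_{j+1}(w,z)f_j(w)$ and
$g_j(z,w)f_j(w)$, respectively. Both functions are expanded in $w/z$ if $j=1$,
and in $z/w$ if $j>1$. With $\sigma=(-1)^{|j|}$, we claim that
\begin{equation}\label{half}
f'f''=f^2,\qquad
f'+\sigma f''=\begin{cases}[2]f&(j\neq m),\\0&(j=m).\end{cases}
\end{equation}
If $j=m$, then $f'=f''$ and all modes of $f_j$ anticommute, so $f'f''=f^2=0$. If
$j\neq m$, write $v=v_j=v_{j+1}$ and $g=g_j=g_{j+1}$. Then $g(w,z)+g(z,w)=[2]$ and
\[
g(w_1,z)g(z,w_2)=1-\frac{(v-v^{-1})z}{(z-w_1)(z-w_2)}\,(vw_1-v^{-1}w_2).
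\]
By \eqref{FF}, the series $(vw_1-v^{-1}w_2)f_j(w_1)f_j(w_2)$ is antisymmetric. So
the second summand does not contribute to the constant term in $w_1,w_2$, and
\eqref{half} follows.

By \eqref{ff} and \eqref{res}, with $g_i$ expanded in $z/w$,
\begin{equation}\label{two}
f_{i-1}(z)f_i(w)-g_i(z,w)f_i(w)f_{i-1}(z)=\delta(w/z)X_{i-1,i+1}(z).
\end{equation}
The modes of $f_j$ commute with all factors of $Y$ other than $f_{j-1}$, $f_j$,
$f_{j+1}$, $\phi_j^+$, $\phi_{j+1}^-$. Hence it is enough to consider these
factors.

\smallskip
{\it The case $j=1$.} Let $R=f_2(z)$. A constant term of \eqref{two} gives
$X_{1,3}(z)=fR-Rf'$. Since $\phi_1^+(z)^{-1}f=f''\phi_1^+(z)^{-1}$, we need the
vanishing of
\[
fX_{1,3}(z)-\sigma X_{1,3}(z)f''=f^2R-fR(f'+\sigma f'')+\sigma Rf'f''.
\]
By \eqref{half}, each term is zero if $j=m$. Otherwise we get
$f^2R-[2]fRf+Rf^2$, which is zero by \eqref{S3}.

\smallskip
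{\it The case $j=N-1$.} Let $L=f_{j-1}(z)$. Now \eqref{two} gives
$X_{j-1,j+1}(z)=Lf-f''L$. Since $f\phi_N^-(z/c)=\phi_N^-(z/c)f'$, we need the
vanishing of
\[
\sigma X_{j-1,j+1}(z)f-f'X_{j-1,j+1}(z)=f'f''L-(f'+\sigma f'')Lf+\sigma Lf^2.
\]
It follows from \eqref{half} and \eqref{S3} as before.

\smallskip
{\it The case $1<j<N-1$.} Let $L=f_{j-1}(z)$ and $R=f_{j+1}(z')$. We again have
$X_{j-1,j+1}(z)=Lf-f''L$. Since $LR=RL$, the series $LR$ and $f''LR$ are regular.
Hence
\[
X_{j-1,j+2}(z)=(1-z'/z)\,LfR\,\big|_{z'=z},
\]
and it suffices to show that $[f,LfR]$ is regular. It is bounded in $z'$. By
\eqref{S3} and \eqref{S4},
\[
[f,LfR]=\begin{cases}
[2]^{-1}(f^2RL-RLf^2)&(j\neq m),\\
[f,\,qRLf+q^{-1}fRL-RfL]&(j=m).
\end{cases}
\]
Here $L$ is always the rightmost current, so the series is bounded in $z$ as well.
\end{proof}

\section{Evaluation homomorphism}\label{secev}
Let $\mathcal K=q^{-\varepsilon_1-\varepsilon_N}$.

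\begin{thm}\label{main}
Let $c^2=q_3^{m-n}$ and $u\in\C^\times$. There is a homomorphism of superalgebras
$\eva_u:\E_{m|n}\to\tU$ which sends $C$ to $c$, sends $E_i(z),F_i(z)$ $(i\in I)$
and $K_i^\pm(z)$ $(i\in\hat I)$ to the currents with the same names, and satisfies
\begin{equation}\label{ev}
E_0(cz)\mapsto(qu)^{-1}Y(z),\qquad F_0(cz)\mapsto(-1)^nqu\,Y^*(z).
\end{equation}
It sends $K_0\cdots K_{N-1}$ to $1$, preserves the homogeneous degree, and takes
the degree $(d_0,\dots,d_{N-1})$ in the simple roots to
$(d_1-d_0,\dots,d_{N-1}-d_0)$. Its image contains $\Ug$ and is dense in the closed
subalgebra generated by $\Ug$ and $\mathcal K^{\pm1}$.
\end{thm}

From now on, $E_0(z)$ and $F_0(z)$ denote the series over $\tU$ given by
\eqref{ev}. They are odd, of weights $\pm\alpha_0$, and $\omega$ exchanges
$E_0(z)$ with a nonzero multiple of $F_0(z^{-1})$.

\subsection{The Cartan and \texorpdfstring{$E$-$F$}{E-F} relations}

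\begin{prop}\label{mixed}
The relations \eqref{HE}, \eqref{HF}, \eqref{EF} hold in $\tU$ for all
$i,j\in\hat I$.
\end{prop}
\begin{proof}
Put $y_j=q_3^{\nu_j}z$, so that $y_0=z$ and $y_N=c^2z$. The exponents in
$\phi_N^-(z/c)=\phi_0^-(cz)$ and in $\phi_1^+(z)^{-1}$ are
\[
\sum_{r>0}\frac1{\eta_r}\sum_{j=0}^{N-1}H_{j,-r}\,y_j^{r}
\qquad\text{and}\qquad
-\sum_{r>0}\frac{c^r}{\eta_r}\sum_{j=1}^{N}H_{j,r}\,y_j^{-r}.
\]
In $[H_{i,r},Y(z)]$, the terms with $j\in I$ cancel the contribution of
$X_{1,N}(z)$, by \eqref{HF} and \eqref{HH}. What remains is
$\theta_{i,0}(r)y_0^rY(z)$ for $r>0$, and $\theta_{i,0}(r)c^{-r}y_N^rY(z)$ for
$r<0$. This is \eqref{HE} for $E_0(cz)$. Lemma \ref{fY} gives
$[E_0(z),F_j(w)]=0$ for $j\in I$. Applying $\omega$, we obtain the corresponding
relations for $F_0$.

Lemma \ref{cartan} now applies to $Y^*(w)$ and $Y(z)$, which are multiples of
$f_0(cw)$ and $e_N(z/c)$. In $Y(z)Y^*(w)$, moving $\phi_1^+(z)^{-1}$ past $Y^*(w)$
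produces $g_1(cw,z)$. Moving $\phi_1^-(w)^{-1}$ past $X_{1,N}(z)$ produces the
inverse power series. In $Y^*(w)Y(z)$, moving $\phi_N^+(w/c)$ past $Y(z)$ produces
$g_N(cw,z)$. Moving $\phi_N^-(z/c)$ past $X^*_{1,N}(w)$ again produces the
inverse. Therefore, by Lemma \ref{XX} and \eqref{psi},
\begin{align*}
[Y(z),Y^*(w)]
&=\frac{\phi_N^-(z/c)}{\phi_1^-(w)}\,[X^*_{1,N}(w),X_{1,N}(z)]\,
  \frac{\phi_N^+(w/c)}{\phi_1^+(z)}\\
&=\frac{(-1)^{n-1}}{q-q^{-1}}
  \bigl(\delta(cz/w)K_0^-(cz)-\delta(cw/z)K_0^+(cw)\bigr).
\end{align*}
This is \eqref{EF} for $i=j=0$.
\end{proof}

\subsection{The vanishing lemma}
Let $\mathcal B\subset\tU$ be the closed subalgebra generated by the coefficients
of $E_i(z)$, $i\in\hat I$.

\begin{lem}\label{vertex}
The coefficients of $\phi_a^-(z/c)\phi_a^+(z)^{-1}$, $1\leq a\leq N$, belong to
$\mathcal B$.
\end{lem}
\begin{proof}
These series are multiples of $Y_{a,a}(z)$. We show that all $Y_{a,b}(z)$ have
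coefficients in $\mathcal B$, descending from $Y_{1,N}(z)$. Suppose that this is
known for some $a<b$. For $j=a,b-1$, consider
\[
(1-cz/w)(1-cw/z)\,\phi_b^-(z/c)\,e_j(w)X_{a,b}(z)\,\phi_a^+(z)^{-1}.
\]
This is $e_j(w)Y_{a,b}(z)$ times a scalar Laurent series in $z/w$, so its
coefficients lie in $\mathcal B$. By Lemma \ref{eX} and \eqref{res}, it is
regular. For $j=a$, its value at $w=cz$ is $(1-c^2)s_{a+1}Y_{a+1,b}(z)$. For
$j=b-1$, its value at $w=z/c$ is $(1-c^2)s_{b-1}Y_{a,b-1}(z)$.
\end{proof}

Fix $k\geq1$ and $i_1,\dots,i_k\in\hat I$, and let
$\cR=\C[z_1^{\pm1},\dots,z_k^{\pm1}]$. An {\it expression} is an $\cR$-linear
combination of words containing each of the letters
$F_{i_1}(z_1),\dots,F_{i_k}(z_k)$ exactly once. It defines a series over $\tU$.

\begin{lem}\label{vanish}
If an expression $S$ supercommutes in $\tU$ with $E_j(w)$ for all $j\in\hat I$,
then $S=0$ in $\tU$.
\end{lem}
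\begin{proof}
Let $\mathfrak a\subset\cR$ be the ideal of Laurent polynomials which kill the
series $S$. For $1\leq a\leq N$, we have
\[
\phi_a^+(w)^{-1}S=\rho_+S\,\phi_a^+(w)^{-1},\qquad
S\,\phi_a^-(w/c)=\rho_-\,\phi_a^-(w/c)S,
\]
with $\rho_\pm\in\cR[[w^{\mp1}]]$ having constant terms in $\C^\times$. By Lemma
\ref{vertex},
\[
0=[\phi_a^-(w/c)\phi_a^+(w)^{-1},S]
=\phi_a^-(w/c)\,(\rho_+-\rho_-)S\,\phi_a^+(w)^{-1}.
\]
Each coefficient of $(\rho_+-\rho_-)S$ with respect to $z_1,\dots,z_k$ is bounded
in $w$. So the outer factors can be cancelled, and $\rho_+S=\rho_-S$. The right
side has no negative powers of $w$. Hence, for $r>0$, the coefficient of $w^{-r}$
in $\rho_+$ lies in $\mathfrak a$, and so does that in $\log\rho_+$.

Let $p_{j,r}=\sum_{l:\,i_l=j}z_l^r$ for $j\in\hat I$. By \eqref{Qf} and
$q_2q_3=q_1^{-1}$, we have shown that
\[
p_{a,r}\equiv q_1^{-rs_a}\,p_{a-1,r}\pmod{\mathfrak a}\qquad(a\in\hat I,\ r>0).
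\]
Going once around the diagram, we get
$(1-q_1^{-r(m-n)})\,p_{a,r}\in\mathfrak a$, and thus $p_{a,r}\in\mathfrak a$. By
Newton's identities, $\mathfrak a$ contains $\prod_{l:\,i_l=i_1}z_l$, which is a
unit.
\end{proof}

\subsection{The quadratic and Serre relations}
Let
\[
\gamma_{i,j}(z,w)=\frac{d^{M_{i,j}}q^{-A_{i,j}}z-w}{d^{M_{i,j}}z-q^{-A_{i,j}}w}.
\]
By \eqref{HF}, conjugation by $K_i^+(z)$ or $K_i^-(z/c)$ multiplies $F_j(w)$ by
$\gamma_{i,j}(z,w)$, expanded in $w/z$ or $z/w$, respectively. Consider the
reordering rule
\begin{equation}\label{rule}
F_i(z)F_j(w)\sim(-1)^{|i||j|}\gamma_{i,j}(z,w)\,F_j(w)F_i(z).
\end{equation}
Since $\gamma_{i,j}(z,w)\gamma_{j,i}(w,z)=1$, the $k!$ words span a line over the
field $\C(z_1,\dots,z_k)$ modulo this rule.

\begin{dfn}
An expression is formally zero if its image in this line is zero.
\end{dfn}

\begin{prop}\label{formal}
Every formally zero expression vanishes in $\tU$.
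\end{prop}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $S$ be formally zero.
Compute $[E_j(w),S]$ by \eqref{EF}, and move $K_j^+$ to the right and $K_j^-$ to
the left. The result is
\[
(q-q^{-1})[E_j(w),S]=\sum_{l:\,i_l=j}
\bigl(\pm\,\delta(cz_l/w)\,S_l^+K_j^+(z_l)-\delta(cw/z_l)\,K_j^-(z_l/c)S_l^-\bigr),
\]
where the sign depends only on $|j|$ and the parity of $S$. The currents $K_j^\pm$
produce the same functions as \eqref{rule}, and the Leibniz rule supplies the
signs. So $S_l^+$ is obtained from $S$ by moving $F_j(z_l)$ to the right end
according to \eqref{rule}, deleting it, and expanding in $z_l^{-1}$. Likewise,
$S_l^-$ is obtained by moving it to the left end, deleting it, and expanding in
$z_l$.

These expansions are linear over the field of rational functions in the other
variables. Therefore, the coefficient of each power of $z_l$ in $S_l^\pm$ is a
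formally zero expression in $k-1$ letters. By induction, $S_l^\pm=0$ in $\tU$. Now
Lemma \ref{vanish} gives $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Cartan and $E$-$F$ relations hold by Proposition \ref{mixed}. The $F$-$F$
relations are formally zero by the definition of $\gamma_{i,j}$, and the Serre
relations are formally zero by Lemma \ref{serre}. So all of them hold by
Proposition \ref{formal}. The relations among the $E_i(z)$ follow by applying
$\omega$. Thus $\eva_u$ is a homomorphism. The statements on degrees are read off
from \eqref{ev}, and $\sum_{i\in\hat I}\alpha_i=0$.

The image contains the generators of $\Ug$, and by \eqref{ev} it lies in the
closed subalgebra generated by $\Ug$ and $\mathcal K^{\pm1}$. Removing the
exponentials from the series in Lemma \ref{vertex}, we see that the closure of the
image contains $q^{-2\varepsilon_1}=\mathcal KK_0$. Applying $\omega$, we see that
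it contains the inverse as well.
\end{proof}

\appendix
\section{}\label{appA}
This Appendix contains the three polynomial identities behind the Serre relations.

\begin{lem}\label{serre}
The relations \eqref{S3}, \eqref{S4}, \eqref{S5} are formally zero.
\end{lem}
\begin{proof}
For each pair of letters, choose two nonzero polynomials, one for each order of
the pair, whose ratio is the function $\gamma$ in \eqref{rule}. Call them weights.
Define the {\it value} of a word as the product of the weights of all its pairs,
times the sign of the permutation of its odd letters. The value respects
\eqref{rule}, so an expression is formally zero exactly when its value is zero.

The value of a nested bracket is a product. Namely, passing from $W$ to
$[F_i(z),W]_p$ contributes the factor $\Pi_1-p\,\Pi_2$. Here $\Pi_1$ and $\Pi_2$
are the products of the weights of the new pairs, with $F_i(z)$ placed first and
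last, respectively.

Put $\ell(z,w)=z-qw$ and $\bar\ell(z,w)=qz-w$. To the orders $F_i(z)F_j(w)$ and
$F_j(w)F_i(z)$ we assign the weights $\ell$ and $\bar\ell$ if $A_{i,j}=1$, and
$\bar\ell$ and $\ell$ if $A_{i,j}=-1$, all taken at $(d^{M_{i,j}}z,w)$. We assign
$q^2z-w$ and $z-q^2w$ if $A_{i,j}=-2$, and $1$ and $1$ if $A_{i,j}=0$. With these
choices, $\Sym$ acts on values as {\it antisymmetrization}, for both even and odd
nodes.

The Serre relations have constant coefficients. So we may rescale the variables of
any node, which removes $d$ from any two edges of the diagram. We may also invert
all variables, which changes $(A,M)$ to $(-A,-M)$ in $\gamma$. Below, factors are
listed from the innermost bracket outwards.

\smallskip
{\it Relation \eqref{S3}.} Assume $A_{i,i}=-2$, $A_{i,i\pm1}=1$. The factors are
\begin{align*}
\ell(z_2,y)-q\bar\ell(z_2,y)&=(1-q^2)z_2,\\
\ell(z_1,y)(q^2z_1-z_2)-q^{-1}\bar\ell(z_1,y)(z_1-q^2z_2)
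 &=(q^2-1)z_1(z_1+z_2-[2]y).
\end{align*}
Their product is symmetric in $z_1,z_2$, so its antisymmetrization is zero.

\smallskip
{\it Relation \eqref{S4}.} Assume $A_{i,i-1}=1$, $A_{i,i+1}=-1$. Here $N\geq4$, so
$A_{i-1,i+1}=0$. The factors are $(1-q^2)z_2$ and
\begin{align*}
\ell(z_2,w)-q^{-1}\bar\ell(z_2,w)&=(q^{-1}-q)w,\\
\ell(z_1,y)\bar\ell(z_1,w)-\bar\ell(z_1,y)\ell(z_1,w)&=(q^2-1)z_1(w-y).
\end{align*}
The product is again symmetric in $z_1,z_2$.

\smallskip
{\it Relation \eqref{S5}.} Assume $A_{0,l}=A_{m,l}=1$, $A_{0,m}=-1$. After
rescaling, a constant $\kappa$ remains on the edge joining $0$ and $m$. The
factors for the left side are $(1-q^2)w_2$ and
\begin{align*}
&\ell(z_2,y)\bar\ell(\kappa z_2,w_2)-\bar\ell(z_2,y)\ell(\kappa z_2,w_2)
 =(q^2-1)z_2(w_2-\kappa y),\\
&\ell(w_1,y)\ell(\kappa z_2,w_1)-\bar\ell(w_1,y)\bar\ell(\kappa z_2,w_1)
 =(q^2-1)w_1(y-\kappa z_2),\\
&\ell(z_1,y)\bar\ell(\kappa z_1,w_1)\bar\ell(\kappa z_1,w_2)
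 -q^{-1}\bar\ell(z_1,y)\ell(\kappa z_1,w_1)\ell(\kappa z_1,w_2)\\
&\qquad=(q^2-1)z_1
 \bigl(\kappa^2z_1^2-[2]\kappa^2yz_1+\kappa y(w_1+w_2)-w_1w_2\bigr).
\end{align*}
Antisymmetrizing the product in $w_1,w_2$ and then in $z_1,z_2$ gives
\begin{multline*}
(q^2-1)^4\kappa^2\,z_1z_2w_1w_2\,(z_1-z_2)(w_1-w_2)\\
\times\bigl(y(z_1+z_2+w_1+w_2)-[2]y^2-\kappa z_1z_2-\kappa^{-1}w_1w_2\bigr).
\end{multline*}
We have $\ell(\kappa z,w)=-\kappa\bar\ell(\kappa^{-1}w,z)$ and
$\bar\ell(\kappa z,w)=-\kappa\ell(\kappa^{-1}w,z)$. Also, the orders
$z_1w_1z_2w_2$ and $w_1z_1w_2z_2$ differ by an even permutation. So the value of
the right side of \eqref{S5} is obtained by exchanging $z_i\leftrightarrow w_i$,
inverting $\kappa$, and multiplying by $\kappa^4$. This leaves the displayed
polynomial unchanged.
\end{proof}

\section{}\label{appB}
Here we match Theorem \ref{main} with \cite[Theorem 4.1]{BM1}.

In \cite{BM1}, the algebra $\Ug$ is generated by the Drinfeld currents
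$x_i^\pm(z),k_i^\pm(z)$, $i\in I$, of $\Us$, and by Heisenberg generators $h_r$
commuting with them. The substitution
\[
E_i(z)=x_i^+(d^{\nu_i}z),\qquad F_i(z)=x_i^-(d^{\nu_i}z),\qquad
K_i^\pm(z)=k_i^\pm(d^{\nu_i}z)\qquad(i\in I)
\]
turns our relations with indices in $I$ into those of $\Us$. Up to sign, the
determinants of the matrix $(r\theta_{i,j}(r))$ over $I$ and over $\hat I$ are
\[
[r]^{N-2}[(m-n)r]\qquad\text{and}\qquad
[r]^N\bigl(d^{r(m-n)}+d^{r(n-m)}-q^{r(m-n)}-q^{r(n-m)}\bigr).
\]
Both are nonzero. So the generator $H_{0,r}$ can be traded for a combination
$H_r^{ver}$ of the $H_{i,r}$ which commutes with $\Us$, and
$[H^{ver}_r,H^{ver}_{-r}]\neq0$. With the normalization of \cite{BM1}, we identify
$H_r^{ver}$ with $h_r$. Then $\eva_u(H^{ver}_r)=h_r$, and the element
$\tilde h_{0,r}$ of \cite{BM1} is our $H_{0,r}$. The assignment
$\varepsilon_a\mapsto\Lambda_1-\alpha_1-\dots-\alpha_{a-1}$ maps $U$ to the
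extension of $\Ug$ by the weight lattice used there. It takes $\mathcal K$ to
$q^{-\Lambda_1-\Lambda_{N-1}}$.

Since $q_3^{-r\nu_i}H_{i,r}=q^{r\nu_i}h_{i,r}$ for $i\in I$, the currents of
\cite[Section 4]{BM1} are
\begin{align*}
\mathsf X^-(cz)&=X_{1,N}(z),&
e^{A^-(cz)}&=q^{\varepsilon_N}\phi_N^-(z/c),&
e^{A^+(cz)}&=q^{\varepsilon_1}\phi_1^+(z)^{-1},\\
\mathsf X^+(cz)&=X^*_{1,N}(z),&
e^{B^-(cz)}&=q^{-\varepsilon_1}\phi_1^-(z)^{-1},&
e^{B^+(cz)}&=q^{-\varepsilon_N}\phi_N^+(z/c).
\end{align*}
Therefore, \eqref{ev} reads
\[
E_0(z)\mapsto u^{-1}e^{A^-(z)}\mathsf X^-(z)e^{A^+(z)}\mathcal K,\qquad
F_0(z)\mapsto(-1)^nu\,\mathcal K^{-1}e^{B^-(z)}\mathsf X^+(z)e^{B^+(z)}.
\]

\medskip
\noindent{\bf The sign.}
The factor $(-1)^n$ is absent in \cite{BM1}, whose formula for
$[\mathsf X^+(w),\mathsf X^-(z)]$ agrees with Lemma \ref{XX} for even $n$ only.
The need for it is already seen in the Lie superalgebra $\mathfrak{sl}_{2|1}$.
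There $[[f_1,f_2],[e_2,e_1]]=h_1+h_2$, whereas the node $0$ requires $-h_1-h_2$.

\medskip
\noindent{\bf The completion.}
In \cite{BM1}, elements of the completion are described as sums over infinitely
many degrees. The coefficients of the fused currents are infinite sums within a
single degree, which is why we complete each $U_k$. Since $\tU$ acts on every
admissible $U$-module, each such module becomes an $\E_{m|n}$-module, as intended
in \cite{BM1}.

\medskip
\noindent{\bf Surjectivity.}
The algebra $\E_{m|n}$ has countable dimension, so surjectivity onto a completion
is understood as density. Theorem \ref{main} determines the closure of the image
exactly. In particular, the image and the adjoined elements $q^\lambda$ together
generate a dense subalgebra of $\tU$.

\end{document}
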